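# On Lelong numbers in a Banach space

Claude

*Autonomous unpublished manuscript*

**Abstract.** On every infinite dimensional Banach space we construct a plurisubharmonic function whose logarithmic poles form a convergent sequence that, together with its limit, is not an analytic set. Thus Siu's theorem on the upper level sets of Lelong numbers holds in a Banach space only if the dimension is finite. It holds in a locally convex space exactly when the space carries its weak topology. We then prove that in every Banach space the part of an upper level set of codimension at most $p$ is analytic and locally given by finitely many equations. Finally, we show that Siu's decomposition fails in Hilbert space: the divisorial part of a plurisubharmonic function need not have a potential on any ball.

## Introduction

Let $\varphi$ be a plurisubharmonic function, $\nu(\varphi,x)$ its Lelong number at $x$, and
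$$E_c(\varphi)=\{x:\nu(\varphi,x)\ge c\},\qquad 0<c<\infty .$$
Siu [S] proved that if $\varphi$ is defined on an open subset of $\mathbb C^n$, then $E_c(\varphi)$ is analytic. Plurisubharmonic functions and analytic sets have long been studied in infinite dimensions, see Lelong [Le], Ramis [Ra] and Mazet [M]. We answer three questions on what becomes of Siu's results there. We know of no earlier answer to them in an infinite dimensional Banach space.

The first question is whether $E_c(\varphi)$ is still analytic. Siu's proof and the later ones of Kiselman [K] and Demailly [D1] rest on $L^2$ estimates, which detect Lelong numbers with a loss that grows with the dimension. The recent extension to pluriharmonic currents [DNN] and the counterexamples for fibrewise Lelong numbers [H] also concern finite dimensional manifolds. In Section 1 we show that the answer is negative in every infinite dimensional Banach space, even if $e^\varphi$ is continuous and $E_c(\varphi)$ is a compact set with a single accumulation point. We also determine all locally convex spaces in which the answer is positive.

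The second question is which part of $E_c(\varphi)$ remains analytic. In Section 2 we prove that the points where $E_c(\varphi)$ has codimension at most $p$ always form a finitely defined analytic set. No separability or approximation property is needed. Hence Siu's theorem holds whenever the codimension is locally bounded. An example shows that finite codimension at every point is not enough.

The third question concerns Siu's decomposition. In finite dimensions it splits $\varphi$ locally into two plurisubharmonic summands, one of which accounts for the poles along hypersurfaces. In Section 3 we give a function on $\ell_2$, and on each $\ell_p$ with $p$ an integer, for which that summand exists on no ball.

For holomorphic and plurisubharmonic functions on Banach spaces we refer to [Mu], and for finite dimensional analytic sets to [Ch].

## Notation

All spaces are complex, and $B(a,r)$ is the open ball with center $a$ and radius $r$. A function with values in $[-\infty,\infty)$ is *plurisubharmonic* (psh) if it is upper semicontinuous and subharmonic on complex lines. The constant $-\infty$ is allowed.

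For a subharmonic function $h$ of one variable, $\nu(h,\zeta)$ is the mass at $\zeta$ of the Riesz measure $\Delta h/2\pi$; it is $\infty$ if $h\equiv-\infty$ near $\zeta$. For psh $\varphi$, the Lelong number $\nu(\varphi,a)$ is the infimum over $v\ne0$ of these masses at $0$ for the functions $\lambda\mapsto\varphi(a+\lambda v)$. If $\varphi\le M$ on $B(a,r)$ and $\nu(\varphi,a)\ge c$, the Schwarz lemma on each line gives
$$\varphi(x)\le M+c\log\frac{\|x-a\|}{r},\qquad x\in B(a,r).\tag{0.1}$$
Conversely, (0.1) implies $\nu(\varphi,a)\ge c$. So in finite dimensions $\nu$ is the usual Lelong number. Passing to the limit in $a$ in (0.1) shows that $E_c(\varphi)$ is relatively closed.

A subset $A$ of an open set $\Omega$ is *analytic at* $a\in\Omega$ if, for some neighborhood $U$ of $a$, the set $A\cap U$ is the common zero set of a family of holomorphic functions on $U$. By the Hahn–Banach theorem this covers zero sets of vector valued holomorphic maps. If a finite family suffices, $A$ is *finitely defined at* $a$. We omit "at $a$" when the property holds at all points of $\Omega$.

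## 1. Non-analyticity

**Theorem 1.1.** *Let $X$ be a Banach space and $Y\subset X$ a closed, separable, infinite dimensional subspace. There are a set $K\subset Y$, consisting of $0$ and a sequence that tends to $0$, and a psh function $\varphi$ on $X$ with $e^\varphi$ continuous, such that:*

*(a) $\varphi$ is finite off $K$, and $\nu(\varphi,a)\ge1$ for $a\in K$;*

*(b) a holomorphic function on $B(0,r)$ that vanishes on $K\cap B(0,r)$ vanishes on $Y\cap B(0,r)$.*

*In particular, for $0<c\le1$ the set $E_c(\varphi)=K$ is not analytic at $0$.*

**Remark.** The function $N^{-1}\sum\log|z_i|$ on $\mathbb C^N$ has Lelong number at least $1-j/N$ at vectors with at most $j$ nonzero coordinates. Yet no nonzero polynomial of degree $\le j$ vanishes at all these vectors. This behavior of star configurations is familiar from the study of symbolic powers, see [BH]. We shall condense such examples at one point, with $j\to\infty$ and $j/N\to0$.

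**1.1. A function that measures supports.** Let $\mathcal L(X)$ be the class of continuous functions $\Phi:X\to[0,\infty)$ that are bounded on bounded sets and have psh logarithm. It is closed under sums, products, and limits that are uniform on bounded sets. We say that $\Phi\in\mathcal L(X)$ *defines* a set $A$ if $\Phi^{-1}(0)=A$ and $\nu(\log\Phi,a)\ge1$ for all $a\in A$. Then $E_c(\log\Phi)=A$ for $0<c\le 1$. For example, a finite union of closed affine subspaces is defined by the product of the distances to them.

For $f\in L^\infty=L^\infty[0,1]$, let $m(f)$ be the Lebesgue measure of $\{f\ne0\}$.

**Proposition 1.2.** *For $0<\sigma<1$ there is a $\Gamma_\sigma\in\mathcal L(L^\infty)$ such that*

*(a) $\Gamma_\sigma(f)>0$ if $m(f)>\sigma$;*

*(b) $\Gamma_\sigma(f+g)\le(\|f\|+\|g\|)\,\|g\|$ for all $g$, if $m(f)\le\sigma/2$.*

*Proof.* Let $f^*(t)=\inf\{\tau\ge0:|\{|f|>\tau\}|\le t\}$ be the decreasing rearrangement of $|f|$. Then $|f^*-g^*|\le\|f-g\|$, and $f^*(t)>0$ exactly when $t<m(f)$. For $\varepsilon\ge0$ put
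$$G_{s,\varepsilon}(f)=\exp\Big(\frac2s\int_0^s\log(f^*(t)+\varepsilon)\,dt\Big),\qquad
\Gamma_{\sigma,\varepsilon}(f)=\int_\sigma^1G_{s,\varepsilon}(f)\,ds ,$$
and let $\Gamma_\sigma=\Gamma_{\sigma,0}$.

For $\varepsilon>0$ the function $\log G_{s,\varepsilon}(f)$ is continuous in $(s,f)$, and
$$\log G_{s,\varepsilon}(f)=\sup_{|S|=s}\ \frac2s\int_S\log(|f|+\varepsilon),$$
where $S$ runs through measurable subsets of $[0,1]$. A continuous supremum of psh functions is psh. Approximation by Riemann sums now shows that $\log\Gamma_{\sigma,\varepsilon}$ is psh. So is its decreasing limit $\log\Gamma_\sigma$.

Each $G_{s,0}$ is upper semicontinuous, and $G_{s,0}(f)\le\|f\|^2$. If $s>m(f)$, then $G_{s,0}(f)=0$, so $G_{s,0}$ is continuous at $f$. If $s<m(f)$, then $f^*\ge f^*(s)>0$ on $[0,s]$, so $G_{s,0}$ is positive and continuous at $f$. This proves (a). Since only the value $s=m(f)$ is left out, it also proves that $\Gamma_\sigma$ is continuous, by dominated convergence.

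In (b), let $s\ge\sigma$. Then $(f+g)^*\le\|f\|+\|g\|$ on $[0,s/2]$ and $(f+g)^*\le\|g\|$ on $[s/2,s]$. Hence $G_{s,0}(f+g)\le(\|f\|+\|g\|)\|g\|$, and we integrate in $s$. ∎

**1.2. Condensation.**

**Proposition 1.3.** *Let $F:X\to L^\infty$ be holomorphic and bounded on bounded sets. Let each $N_j\subset X$, $j\ge1$, be a finite union of closed affine subspaces, and suppose that $\sup_{N_j}m\circ F\to0$. Then some $\Phi\in\mathcal L(X)$ defines*
$$A=F^{-1}(0)\cup\bigcup_jN_j .$$

*Proof.* Let $\delta_j\in\mathcal L(X)$ define $N_j$. For $k\ge3$ choose $J(k)$ so that $m\circ F\le1/k$ on $N_j$ for all $j>J(k)$, and put
$$\Phi_k=\delta_1\cdots\delta_{J(k)}\cdot(\Gamma_{2/k}\circ F)\in\mathcal L(X).$$
Choose $\varepsilon_k>0$ with $\varepsilon_k\Phi_k\le2^{-k}$ on $B(0,k)$. Then $\Phi=\sum\varepsilon_k\Phi_k$ belongs to $\mathcal L(X)$.

If $x\notin A$, then no $\delta_j$ vanishes at $x$, and $m(F(x))>2/k$ for large $k$. So $\Phi(x)>0$.

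Let $a\in A$. For each $k$, either $a\in N_j$ with $j\le J(k)$, or $m(F(a))\le1/k$. In both cases $\nu(\log\Phi_k,a)\ge1$; in the second we use Proposition 1.2(b) and the fact that $F$ is locally Lipschitz. By (0.1),
$$\Phi(x)\le\|x-a\|\sum_k\varepsilon_k\sup_{B(a,1)}\Phi_k,\qquad x\in B(a,1),$$
and the series converges. Thus $\Phi(a)=0$ and $\nu(\log\Phi,a)\ge1$. ∎

Let $V_j\subset L^\infty$ be the space of functions constant on each of the $2^j$ dyadic intervals of length $2^{-j}$. Let $S_j\subset V_j$ consist of those that are nonzero on at most $j$ of these intervals. Then $S_j$ is a finite union of linear subspaces, $m\le j2^{-j}$ on $S_j$, and
$$\text{a polynomial of degree}\le j\text{ on }V_j\text{ that vanishes on }S_j\text{ is zero.}\tag{1.1}$$
Indeed, take the values on the intervals as coordinates. Each monomial involves at most $j$ of them, so its coefficient can be read off from the restriction to a subspace contained in $S_j$.

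Let $h_1=1,h_2,\dots$ be the Haar functions, with $\|h_n\|_\infty=1$. They are orthogonal, and the first $2^j$ form a basis of $V_j$.

*Proof of Theorem 1.1.* By Markushevich's theorem [LT, Section 1.f], $Y$ has a biorthogonal system $(e_n,e_n^*)$ such that the $e_n$ span a dense subspace and the $e_n^*$ separate points. Extend the $e_n^*$ to $X$ and rescale the system so that $\|e_n^*\|\le2^{-n}$. Put
$$Tx=\sum_ne_n^*(x)h_n,\qquad Y_j=\operatorname{span}(e_1,\dots,e_{2^j}).\tag{1.2}$$
Then $T:X\to L^\infty$ is bounded, is injective on $Y$, and maps $Y_j$ isomorphically onto $V_j$.

By (1.1), the evaluations at points of $Y_j\cap T^{-1}(S_j)\cap B(0,1)$ span the dual of the space of polynomials of degree $\le j$ on $Y_j$. So there are a finite set $Z_j$ of such points and a constant $C_j\ge1$ with
$$\sup_{Y_j\cap B(0,1)}|P|\le C_j\max_{Z_j}|P|,\qquad \deg P\le j.\tag{1.3}$$
Put $t_j=1/(jC_j)$ and $K=\{0\}\cup\bigcup_jt_jZ_j$. Proposition 1.3, with $F=T$ and $N_j=t_jZ_j$, gives a $\Phi$ that defines $K\cup\ker T$. Since $Y\cap\ker T=\{0\}$, the function
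$$\varphi=\log\big(\Phi+\operatorname{dist}(\cdot,Y)\big)$$
satisfies (a).

Let $f$ be as in (b), and suppose that $f|_Y\not\equiv0$. Let $P$ be the first nonzero homogeneous term of the Taylor series of $f|_Y$ at $0$, and $k$ its degree. Then $|f(y)-P(y)|\le M\|y\|^{k+1}$ for small $y\in Y$. Taking $y\in t_jZ_j$, we get $|P|\le Mt_j$ on $Z_j$ for large $j$. By (1.3), $|P|\le M/j$ on the unit ball of $Y_j$ for large $j$. The $Y_j$ increase and their union is dense in $Y$, so $P=0$, a contradiction. ∎

The same functions settle the question in all locally convex spaces.

**Theorem 1.4.** *For a Hausdorff locally convex space $X$ the following are equivalent.*

*(i) $E_c(\varphi)$ is analytic for every $c>0$ and every psh $\varphi$ on an open subset of $X$.*

*(ii) The kernel of every continuous seminorm has finite codimension; that is, $X$ carries its weak topology.*

*Proof.* Assume (ii). Near a given point $a$, the function $\varphi$ is bounded above on $a+\{q<1\}$ for some continuous seminorm $q$. By Liouville's theorem it is constant there in the directions of $\ker q$. Hence $\varphi=\psi\circ\pi$ near $a$, where $\pi$ is a continuous projection of finite rank and $\psi$ is psh. So $E_c(\varphi)=\pi^{-1}E_c(\psi)$ near $a$, and Siu's theorem gives (i).

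Suppose instead that $X/\ker q$ is infinite dimensional. Choose an infinite biorthogonal system with $|e_n^*|\le2^{-n}q$, define $T$ and $Y_j$ by (1.2), and put $\varphi=\log\Gamma_{1/2}\circ T$. By Proposition 1.2, $E_1(\varphi)$ contains the cones $T^{-1}(S_j)$ for $j\ge4$, but no point $\lambda e_1$ with $\lambda\neq0$. If a holomorphic function $f$ vanishes on $E_1(\varphi)$ near $0$, then its homogeneous terms vanish on these cones. By (1.1) they all vanish at $e_1$, so $f(\lambda e_1)=0$ on any disc about $0$ on which it is defined. Thus (i) fails. ∎

Analyticity can also fail at every point of a level set. On $L^2[0,1]$ take $\varphi(f)=\int\log|f|$, the decreasing limit of the continuous psh functions $\int\log(|f|+\varepsilon)$. Splitting off the integral over $\{f=0\}$ gives $\nu(\varphi,f)\ge1-m(f)$. Equality holds, since the Riesz measure of $\lambda\mapsto\varphi(f+\lambda)$ is the distribution of $-f$.

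Let $0<c<1$. The set $E_c(\varphi)$ has no interior, and the $f$ with $m(f)<1-c$ are dense in it. For such $f$ we have $f+S_j\subset E_c(\varphi)$ when $j$ is large. By (1.1), every holomorphic germ at $f$ that vanishes on $E_c(\varphi)$ is zero. So $E_c(\varphi)$ is analytic at none of its points.

## 2. Bounded codimension

Let $\Omega$ be open in a Banach space $X$. Call $A\subset\Omega$ *sectionally analytic* if $A\cap L$ is analytic in $\Omega\cap L$ for every finite dimensional affine subspace $L$. For $a\in A$, let $\operatorname{codim}_aA$ be the supremum of $\dim V$ over the finite dimensional linear subspaces $V$ for which $a$ is isolated in $A\cap(a+V)$. For analytic sets in finite dimensions this is the usual codimension. Hence $\operatorname{codim}_aA$ is the supremum over $L\ni a$ of the codimension at $a$ of $A\cap L$ in $L$, a quantity that increases with $L$. Put
$$A_p=\{a\in A:\operatorname{codim}_aA\le p\},\qquad p=0,1,\dots$$

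**Theorem 2.1.** *Let $\varphi$ be psh on $\Omega$ and $A=E_c(\varphi)$. Then each $A_p$ is a finitely defined analytic subset of $\Omega$. The set $A$ is finitely defined at $a$ if and only if $\operatorname{codim}_xA$ is bounded for $x\in A$ near $a$.*

We deduce this from a theorem of Hartogs type.

**Theorem 2.2.** *If $A$ is closed in $\Omega$ and sectionally analytic, then each $A_p$ is a finitely defined analytic subset of $\Omega$.*

As in Ramis's theory [Ra], the equations will come from branched coverings. The main difficulty is to find a covering at points where a part of codimension $p$ accumulates at a part of smaller codimension.

Besides irreducible components, tangent cones and Remmert's proper mapping theorem, we use the following finite dimensional facts [Ch, Chapter 1].

**(F1)** If $g$ is a holomorphic map between open subsets of finite dimensional spaces and $Z$ is analytic, then $\operatorname{codim}_zg^{-1}(Z)\le\operatorname{codim}_{g(z)}Z$.

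**(F2)** A downward directed family of analytic sets is stationary on each relatively compact open set. In particular, any intersection of analytic sets is analytic.

**(F3)** Let $U$ be a domain, $D\subset\mathbb C^p$ a ball, and $Z\subset U\times D$ a nonempty analytic set of dimension $\ge\dim U$ at each of its points, with no limit point in $U\times\partial D$. Then $Z$ has pure dimension $\dim U$, and $Z\to U$ is a surjective branched covering with some finite number $d$ of sheets. If $z_1(y),\dots,z_d(y)$ list the fibre over $y$ with multiplicities, then
$$P(y,z,\xi)=\prod_{i=1}^d\xi\cdot(z-z_i(y)),\qquad z,\xi\in\mathbb C^p,\tag{2.1}$$
is holomorphic in $y$. Clearly $(y,z)\in Z$ if and only if $P(y,z,\xi)=0$ for all $\xi$.

**2.1. Finite dimensional sections.** Until Theorem 2.2 is proved, $A$ is closed and sectionally analytic.

**Proposition 2.3.** *The set $A_p$ is closed and sectionally analytic. For every finite dimensional affine $L$, the set $A_p\cap L$ has codimension $\le p$ in $L$ at each of its points.*

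*Proof.* Let $a\in A\setminus A_p$. There is a small ball $D$ about $0$ in a subspace of dimension $p+1$ with $a+\overline D\subset\Omega$ and $A\cap(a+\partial D)=\emptyset$. By compactness the same holds for all $x$ near $a$. Then $A\cap(x+D)$ is compact and analytic, hence finite, and $x\notin A_p$. So $A_p$ is closed.

For a finite dimensional affine $M\supset L$, let $A_{p,M}$ be the union of the irreducible components of $A\cap M$ of codimension $\le p$ in $M$. The analytic sets $A_{p,M}\cap L$ decrease as $M$ increases, and their intersection is $A_p\cap L$. By (F2), $A_p\cap L$ is locally equal to one of them. Now (F1) bounds its codimension. ∎

A polynomial map from a finite dimensional space to $X$ has finite dimensional range. So the preimage of $A_p$ under such a map is analytic, of codimension $\le p$ at each of its points.

**Proposition 2.4.** *Let $p\ge1$, let $g:\mathbb C^p\to X$ be a polynomial map, and let $D\subset\mathbb C^p$ be a ball with $g(\overline D)\subset\Omega$. Suppose that $g(D)$ meets $A_p$ and $g(\partial D)$ does not. If a polynomial map $\tilde g$ is uniformly close enough to $g$ on $\overline D$, then $D\cap\tilde g^{-1}(A_p)$ is finite and nonempty.*

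*Proof.* Put $g_t=g+t(\tilde g-g)$. For $|t|<2$ we have $g_t(\overline D)\subset\Omega$ and $g_t(\partial D)\cap A_p=\emptyset$. The nonempty analytic set
$$\{(t,z):|t|<2,\ z\in D,\ g_t(z)\in A_p\}$$
has dimension $\ge1$ at each point. Apply (F3) and take $t=1$. ∎

**2.2. Choice of a transversal.** Fix $p\ge1$ and suppose that $W=A_p\setminus A_{p-1}$ is nonempty, so that $\dim X\ge p$. Let $\overline W$ be its closure in $\Omega$.

**Proposition 2.5.** *Suppose that $0\in\Omega$. There are an $r>0$ and a polynomial map $g_0:\mathbb C^p\to X$ such that $g_0(0)=0$, $dg_0(0)$ is injective, and $g_0(z)\in\Omega\setminus\overline W$ for $0<|z|\le r$.*

*Proof.* Let $B(0,R)\subset\Omega$. The polynomial maps $g:\mathbb C^p\to X$ of degree $\le2$ with $g(0)=0$ form a Banach space under the supremum norm on $\{|z|\le1\}$. Let $\mathcal U$ be the nonempty open set of those with $\|g\|<R$ and $dg(0)$ injective. For $g\in\mathcal U$, let $I(g)$ be the set of isolated points $z$ of $g^{-1}(A_p)$ with $0<|z|<1$. It is finite, because $g^{-1}(A_p)$ is analytic near the closed unit ball.

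By Proposition 2.4, $\#I(g)$ is lower semicontinuous in $g$. By Baire's theorem it is bounded on some nonempty open subset of $\mathcal U$. Choose $g_0$ to maximize it on that subset, and choose $0<r<1$ with $|z|>r$ for all $z\in I(g_0)$. Surround the points of $I(g_0)$ by small disjoint balls in $\{r<|z|<1\}$. For $g$ near $g_0$, each ball contains a point of $I(g)$, and by maximality $I(g)$ has no further points. So $g_0$ has an open neighborhood $\mathcal N\subset\mathcal U$ with
$$I(g)\cap\{|z|\le r\}=\emptyset,\qquad g\in\mathcal N.\tag{2.2}$$

Suppose that $g_0(z_0)\in\overline W$ with $0<|z_0|\le r$. Take a linear form $l$ on $\mathbb C^p$ with $l(z_0)=1$. For $w\in W$ close enough to $g_0(z_0)$, the map
$$g_1(z)=g_0(z)+l(z)\,(w-g_0(z_0))$$
lies in $\mathcal N$ and sends $z_0$ to $w$. Since $\operatorname{codim}_wA=p$, there is a finite dimensional linear subspace $L$, containing the range of $g_1$, in which $A\cap L$ has codimension $p$ at $w$. The tangent cone $C$ of $A\cap L$ at $w$ is an algebraic cone of codimension $p$ in $L$.

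The linear maps $\Lambda:\mathbb C^p\to L$ with $\Lambda^{-1}(C)=\{0\}$ are dense. Indeed, the pairs $([\zeta],\Lambda)$ with $[\zeta]\in\mathbb P^{p-1}$ and $\Lambda\zeta\in C$ form an algebraic set of dimension at most $(p-1)+p\dim L-p<p\dim L$. For such a $\Lambda$ close to $dg_1(z_0)$, the map
$$g(z)=g_1(z)+l(z)\,(\Lambda-dg_1(z_0))(z-z_0)$$
lies in $\mathcal N$ and has $g(z_0)=w$, $dg(z_0)=\Lambda$.

If points $z_n\ne z_0$ of $g^{-1}(A)$ tended to $z_0$, any limit point $\zeta$ of $(z_n-z_0)/|z_n-z_0|$ would satisfy $\Lambda\zeta\in C$, which is impossible. So $z_0\in I(g)$, contrary to (2.2). ∎

**2.3. Construction of the equations.**

*Proof of Theorem 2.2.* By Proposition 2.3, $A_0\cap L$ is open and closed in $\Omega\cap L$ for every line $L$. So $A_0$ is a union of components of $\Omega$. Next, $A_p=A_{p-1}\cup\overline W$, and a union of two finitely defined sets is finitely defined. By induction it suffices to prove that $\overline W$ is finitely defined at a given point of $\Omega$, which we take to be $0$.

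Take $g_0$ and $r$ from Proposition 2.5, and a closed complement $Y$ of the range of $dg_0(0)$. The map
$$\Psi:Y\times\mathbb C^p\to X,\qquad\Psi(y,z)=y+g_0(z),$$
is biholomorphic near the origin. Decrease $r$, put $D=\{|z|<r\}$, and choose a small ball $U\subset Y$ about $0$. We can arrange that $\Psi$ maps a neighborhood of $U\times\overline D$ biholomorphically onto an open subset of $\Omega$, and that
$$\Psi(U\times\partial D)\cap\overline W=\emptyset.\tag{2.3}$$
Put $W'=(U\times D)\cap\Psi^{-1}(W)$, and let $n(y)$ be the number of points of $W'$ over $y\in U$. We must find finitely many equations for the closure of $W'$ in $U\times D$.

Let $L\subset Y$ be a finite dimensional linear subspace, $U_L=U\cap L$, and $Z_L$ the closure of $W'\cap(U_L\times D)$ in $U_L\times D$. The preimages of $A_p$ and $A_{p-1}$ in $U_L\times D$ are analytic, and all irreducible components of the first have dimension $\ge\dim L$. The set $Z_L$ is the union of those components of the first that are not contained in the second. By (2.3) and (F3), $Z_L\to U_L$ is a branched covering with $d_L$ sheets, where $d_L=0$ if $Z_L$ is empty. The set $Z_L\setminus W'$ is analytic of dimension $<\dim L$, so its projection is nowhere dense. Therefore
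$$n\le d_L\ \text{ on }U_L,\quad\text{with equality on a dense subset of }U_L.\tag{2.4}$$

In particular $n$ is finite. It is also lower semicontinuous. To see this, apply Proposition 2.4 to $g=\Psi(y,\cdot)$ on small disjoint balls about the points of the fibre, chosen so that $g$ maps their closures into $\Omega\setminus A_{p-1}$.

By Baire's theorem, $n$ has a finite upper bound on some nonempty open set $U'\subset U$. By (2.4), $d_L$ obeys the same bound whenever $L$ meets $U'$. Every point of $U$ lies in such an $L$. So $n$ attains a finite maximum $d$ on $U$, say at $y_0$. If $d=0$ there is nothing to prove.

Let $d\ge1$, and consider only subspaces $L$ containing $y_0$. For these, $d_L=d$. Let $P_L$ be the function (2.1) of $Z_L$. Suppose that $L\subset M$, $y\in U_L$ and $n(y)=d$. Then the fibres of $Z_L$ and $Z_M$ over $y$ consist of the same $d$ distinct points, so $P_L=P_M$ at $y$. By (2.4), $P_L=P_M$ over all of $U_L$.

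Thus the $P_L$ define a single polynomial $P(y,z,\xi)$ in $(z,\xi)$. Its coefficients are bounded functions of $y\in U$, holomorphic on finite dimensional sections, and hence holomorphic. Expand $P=\sum_{|\alpha|=d}P_\alpha(y,z)\xi^\alpha$. The common zero set of the finitely many $P_\alpha$ in $U\times D$ is $\bigcup_LZ_L$. This set is closed, contains $W'$, and lies in the closure of $W'$. So it equals that closure. ∎

*Proof of Theorem 2.1.* The set $A=E_c(\varphi)$ is closed. By the definition of $\nu$ through lines,
$$A\cap L=\bigcap_{M\supset L}E_c(\varphi|_{\Omega\cap M})\cap L,$$
where $L,M$ are finite dimensional affine subspaces. By Siu's theorem and (F2), $A$ is sectionally analytic, so Theorem 2.2 applies. If the codimension is at most $p$ near $a$, then $A=A_p$ there. Conversely, a set given by $p$ equations has codimension at most $p$, by (F1). ∎

The bound on the codimension cannot be replaced by pointwise finiteness.

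**Proposition 2.6.** *On every separable infinite dimensional Banach space there is a psh function $\varphi$, with $e^\varphi$ continuous, such that $E_1(\varphi)$ has finite codimension at each of its points and is not analytic at $0$.*

*Proof.* Write the space as $\mathbb C\times Y$, and take $e_n$, $e_n^*$, $Y_j$ as in the proof of Theorem 1.1. Put
$$q_n(w)=\varepsilon_n\prod_{j\ge1,\ 2^j<n}(w-1/j),\qquad F(w,y)=\sum_nq_n(w)\,e_n^*(y)\,h_n,$$
with $\varepsilon_n>0$ so small that $|q_n(w)|\le1$ for $|w|\le n$. Then $F$ is holomorphic and bounded on bounded sets. The linear map $F(1/j,\cdot)$ has range $V_j$ and maps $Y_j$ isomorphically onto $V_j$. So
$$N_j=\{(1/j,y):F(1/j,y)\in S_j\}$$
is a finite union of closed affine subspaces of finite codimension.

Take $\Phi$ from Proposition 1.3 and put $\varphi=\log\Phi+\log|e_1^*(y)|$. Since $F^{-1}(0)\subset\{y=0\}\cup\bigcup N_j$, we have
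$$E_1(\varphi)=\{e_1^*(y)=0\}\cup\bigcup_jN_j .$$
This set has no interior, and it has finite codimension at each of its points.

Suppose that a holomorphic $f$ vanishes on it near $0$. Write $f=\sum P_k(w,y)$, with $P_k$ homogeneous of degree $k$ in $y$. By (1.1), $P_k(1/j,\cdot)=0$ on $Y_j$ for all large $j$. So for each $y\in\bigcup Y_j$ the zeros of $P_k(\cdot,y)$ accumulate at $0$. Hence all $P_k$ vanish, and $f=0$ near $0$. ∎

## 3. Decomposition

Let $\varphi\not\equiv-\infty$ be psh on a domain in $\mathbb C^n$, and normalize $dd^c$ so that $dd^c\log|z|=\delta_0$ in one variable. Siu's decomposition ([S], see also [D2, Chapter III, Section 8]) reads
$$dd^c\varphi=\sum_ic_i[H_i]+R.$$
Here the $H_i$ are the irreducible hypersurfaces with $c_i=\inf_{H_i}\nu(\varphi,\cdot)>0$, and $R$ is a closed positive current. Hence locally $\varphi=u+v$ with $u,v$ psh and $dd^cu=\sum c_i[H_i]$, the *divisorial part* of $\varphi$.

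In our example the $H_i$ are closed affine hyperplanes of a Banach space. Call a psh function $u\not\equiv-\infty$ on a ball $B$ a *potential* of $\sum c_i[H_i]$ if
$$dd^c(u|_{B\cap L})=\sum c_i[H_i\cap L]$$
for every finite dimensional affine $L$ with $u|_{B\cap L}\not\equiv-\infty$. The sum extends over those $i$ for which $H_i\cap L$ is a hyperplane of $L$.

**Theorem 3.1.** *Let $p\ge1$ be an integer. There are a psh function $\varphi$ on $\ell_p$ with $\varphi(0)=0$, a sequence of distinct closed affine hyperplanes $H_i$, and numbers $c_i>0$ such that*

*(a) $\nu(\varphi,x)=\sum_{i:\,x\in H_i}c_i$ for all $x\in\ell_p$;*

*(b) the divisorial part $\sum c_i[H_i]$ has no potential on any ball.*

The logarithmic divergence behind (b) is the one in Ribe's quasilinear functional [Ri], and in the unsolvable $\bar\partial$-equations of Coeuré (see [M, Appendix 3]) and Lempert [L]. To reach an arbitrary ball we argue as in Patyi [P, proof of Theorem 1.1]: we restrict to a remote finite block of coordinates and contradict a bound that is independent of the dimension.

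**3.1. Construction.** Let $\Sigma=\{\zeta\in\mathbb C:\zeta^p=2^{-j}\text{ for some integer }j\ge1\}$. Our hyperplanes are $\{x_n=\zeta\}$, for $n\ge1$ and $\zeta\in\Sigma$, with weights $|\zeta|^p$. On $\mathbb C$ define
$$s(z)=\sum_{j\ge1}2^{-j}\log|1-2^jz^p|,\qquad t(z)=\sum_{j\ge1}2^{-j}\max\big(\log|1+2^jz^p|,-1\big).$$
Up to a constant, $s$ is the logarithmic potential of the measure $\sum_{\zeta\in\Sigma}|\zeta|^p\delta_\zeta$, which has mass $p$. The function $t$ is continuous and subharmonic. So $g=s+t$ is subharmonic, $g(0)=0$, and $\nu(g,z)$ equals $|z|^p$ on $\Sigma$ and $0$ elsewhere.

The $j$th term of $g$ is $2^{-j}\gamma(2^jz^p)$, where
$$\gamma(w)=\log|1-w|+\max(\log|1+w|,-1).$$
For $|w|\le1/2$ we have $\gamma(w)=\log|1-w^2|\le|w|^2$. For all $w$ we have $\gamma(w)\le2\log(1+|w|)\le2|w|^{1/2}$. Summing two geometric series gives
$$g(z)\le\sum_{2^j|z|^p\le1/2}2^j|z|^{2p}+\sum_{2^j|z|^p>1/2}2^{1-j/2}|z|^{p/2}\le C|z|^p.$$
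Put
$$\varphi(x)=\sum_ng(x_n),\qquad x\in\ell_p .$$
This is the decreasing limit of the psh functions $\sum_{n\le N}g(x_n)+C\sum_{n>N}|x_n|^p$. So $\varphi$ is psh, and $\varphi(0)=0$.

**3.2. Verification.**

*Proof of Theorem 3.1(a).* The majorants just used give $\nu(\varphi,x)\ge\sum_{n\le N}\nu(g,x_n)$ for every $N$. For the reverse inequality we may assume $x\ne0$. On $|\lambda|<2$ the functions $g(\lambda x_n)-2^pC|x_n|^p$ are subharmonic and nonpositive, and their sum is finite at $0$. So their series converges in $L^1_{\rm loc}$, and the Riesz measure of $\lambda\mapsto\varphi(\lambda x)$ is the sum of their Riesz measures. Its mass at $\lambda=1$ is $\sum_n\nu(g,x_n)$, and this mass is at least $\nu(\varphi,x)$. ∎

*Proof of Theorem 3.1(b).* For a function $h(\lambda)$ integrable on the unit circle, put
$$\mathcal F[h]=\frac1\pi\int_0^{2\pi}h(e^{i\theta})e^{-ip\theta}\,d\theta .$$
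Expanding the logarithm shows that $\mathcal F[\log|\lambda-\kappa|]$ equals $-\bar\kappa^p/p$ for $|\kappa|\le1$ and $-\kappa^{-p}/p$ for $|\kappa|\ge1$. Hence for $\rho>0$ the function
$$q(b,\rho)=\mathcal F[s(b+\rho\lambda)]$$
is continuous in $b\in\mathbb C$ and satisfies $|q|\le1$. If $\rho^p=2^{-m}$ with an integer $m\ge1$, then
$$|q(0,\rho)|=\sum_{j\ge1}2^{-j}\,2^{-|j-m|}\ge m\,2^{-m}.\tag{3.1}$$

Suppose that $u$ is a potential on some ball. Choose a point $a$ with $u(a)>-\infty$. Then choose $r$, with $r^p=2^{-l}$ for an integer $l\ge1$, so that $u$ is defined and bounded above by some $M$ on $B(a,2r)$. Since $M-u\ge0$, the mean value inequality gives
$$\big|\mathcal F[u(a+\lambda z)]\big|\le2(M-u(a))=:M',\qquad\|z\|\le r.\tag{3.2}$$

Let $(e_n)$ be the standard basis and $I$ a set of $N=2^k$ indices. For $z=\sum_{n\in I}z_ne_n$ with $\|z\|<2r$, the psh functions $u(a+z)$ and $\sum_{n\in I}s(a_n+z_n)$ have the same $dd^c$. Therefore
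$$u(a+z)=\sum_{n\in I}s(a_n+z_n)+\operatorname{Re}h(z)$$
with $h$ holomorphic. In particular $s(a_n)$ is finite for $n\in I$. Let $P$ be the homogeneous term of degree $p$ of $h$, so that $\mathcal F[\operatorname{Re}h(\lambda z)]=P(z)$. Taking $z=re_n$ in (3.2) gives
$$|P(re_n)|\le M'+1,\qquad n\in I.$$

Now take $z=\rho\sum_{n\in I}\omega_ne_n$, where $\rho^p=r^p/N$ and $\omega_n^p=1$. Then $\|z\|=r$. Rotation by $\omega_n$ does not change $\mathcal F$, so (3.2) reads
$$\Big|\sum_{n\in I}q(a_n,\rho)+P(z)\Big|\le M'.$$
Average over all choices of the roots of unity $\omega_n$. Only the monomials $z_n^p$ of $P$ survive, so the average of $P(z)$ is $N^{-1}\sum_{n\in I}P(re_n)$. It follows that
$$\Big|\sum_{n\in I}q(a_n,\rho)\Big|\le2M'+1 .$$

Keep $N$ fixed and let $\min I\to\infty$. Since $a_n\to0$, we obtain $N|q(0,\rho)|\le2M'+1$. By (3.1) with $m=l+k$,
$$(l+k)\,2^{-l}\le2M'+1 .$$
Neither $l$ nor $M'$ depends on $k$, so this is false for large $k$. ∎

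Theorem 1.1 covers every infinite dimensional Banach space, while Theorem 3.1 concerns particular spaces, among them Hilbert space. We do not know whether divisorial parts have local potentials on $c_0$.
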